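\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Exact condensate fraction of a one-dimensional interacting Bose gas in power-law traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-$N$ condensate fraction of one-dimensional bosons with contact repulsion $g$ in a trap $|x|^\gamma$, $0<\gamma<2$, by a rigorous analysis of the many-body Gibbs state. Throughout the regime $gN\to\infty$, and below the ideal-gas transition temperature $T_0$, the fraction equals its ideal-gas value times an explicit function of one scaled coupling. Condensation is unaffected for $g\ll g_*=N^{-(\gamma^2+\gamma+2)/(2\gamma+4)}$, is fragmented for $g\sim g_*$, and is absent for $g\gg g_*$, in particular at any fixed interaction strength. For the linear trap all macroscopic occupation numbers are given by zeros of Bessel functions. For the harmonic trap our analysis proves the quasicondensate density matrix predicted by Petrov, Shlyapnikov, and Walraven.
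\end{abstract}

\maketitle

\section{Introduction}

Experiments on atoms in very elongated traps have made the coherence of one-dimensional (1D) Bose gases a measurable property. A uniform 1D gas has no Bose-Einstein condensation (BEC) at positive temperature \cite{hoh}. A trapped ideal gas can condense \cite{kvd}, and in a potential $|x|^\gamma$ with $\gamma<2$ it has a sharp transition temperature $T_0$ \cite{bk}. Interactions in such traps were studied by path-integral Monte Carlo \cite{ppc}, and by Bayindir, Tanatar, and Gedik \cite{btg}, who concluded from a mean-field two-fluid model in the Thomas-Fermi (TF) approximation that the transition survives weak repulsion. That model assigns a single phase to the whole TF cloud. Petrov {\it et al.} \cite{psw} found, by linearizing in density and phase in a harmonic trap, that thermal phase fluctuations can turn the cloud into a quasicondensate. Their picture has been developed by expansions and numerical methods \cite{mc,bks,cock,tak}.

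Rigorous results cover other regimes. Lieb {\it et al.} \cite{lsy} proved BEC in the 1D Gross-Pitaevskii regime at $T=0$. S\"ut\H{o} \cite{suto} proved it at fixed temperature for $gN$ bounded, and obtained generalized condensation, spread over $o(N)$ levels, for stronger interactions in harmonic and steeper traps. Lewin {\it et al.} \cite{lnr} derived classical field theory for $\gamma>1$ when $g=1/T\to0$ at fixed chemical potential, which excludes the TF regime. In three dimensions, BEC at $T>0$ has been proved in the Gross-Pitaevskii limit \cite{dsy}, and a recent preprint treats the dilute gas in the thermodynamic limit \cite{oai}. To our knowledge, neither the extent of the condensed phase nor the quasicondensate density matrix has been established from the 1D Hamiltonian.

Our purpose is to settle both questions. We obtain the limiting condensate fraction at fixed $T/T_0\ne1$ for every interaction strength with $gN\to\infty$, without a mean-field or Bogoliubov assumption. The form of the limiting density matrix is the one anticipated in Ref.~\cite{psw}. What we add is its proof, a proof that BEC is lost at all larger couplings, and the resulting formula for the condensate fraction. We first give the derivation, and then discuss the results, with the linear trap as the main example.

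\section{Theory}

We consider bosons in the potential $V_0(|x|/a)^\gamma$. In units with $\hbar=2m=k_B=V_0/a^\gamma=1$ the Hamiltonian is
\begin{equation}
H=\sum_i\left(-\partial_i^2+|x_i|^\gamma\right)+g\sum_{i<k}\delta(x_i-x_k),\qquad g>0 .
\end{equation}
Let $\Gamma\propto e^{-(H-\mu\mathcal N)/T}$ be the grand-canonical state, $N=\av{\mathcal N}$ its mean particle number, and $\varrho$ its one-body density matrix. The condensate number $N_0$ is the largest eigenvalue of $\varrho$.

The one-particle levels $E_j$ grow as $j^{2\gamma/(2+\gamma)}$. For $\gamma<2$, Weyl's law gives the saturated number of the ideal gas as $T\to\infty$,
\begin{equation}
N_c(T)\equiv\sum_j\frac1{e^{E_j/T}-1}\sim c_\gamma T^{1/\gamma+1/2},\qquad
c_\gamma=\frac{\zeta(1/\gamma+1/2)}{\sqrt\pi}\int_0^\infty e^{-x^\gamma}dx ,
\end{equation}
and $T_0$ is defined by $N=c_\gamma T_0^{1/\gamma+1/2}$. The TF cloud has radius $L=\mu^{1/\gamma}$ and contains
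\begin{equation}
N_\mu=\frac{2\gamma}{1+\gamma}\,\frac{\mu L}{g}
\end{equation}
particles. The two-fluid model identifies $N_0$ with $N_\mu$ \cite{btg}. To describe the true relation we introduce the trace-one kernel
\begin{equation}
\mathcal K_\kappa(s,s')=\frac{1+\gamma}{2\gamma}\sqrt{r(s)r(s')}\,
\exp\left(-\frac\kappa4\left|\int_s^{s'}\frac{dy}{r(y)}\right|\right),\qquad r(s)=1-|s|^\gamma ,
\label{kernel}
\end{equation}
for $|s|,|s'|<1$, extended by zero elsewhere. We shall prove two statements.

\medskip
{\bf (A)} {\it Let $\gamma>0$, and let the parameters vary so that
\begin{equation}
\mu\to\infty,\qquad T/\mu\to\infty,\qquad gTL/\mu\to\kappa\in[0,\infty),\qquad N_c(T)=O(N_\mu).
\label{hyp}
\end{equation}
Then $L\varrho(Ls,Ls')/N_\mu\to\mathcal K_\kappa$ in operator norm. If $\gamma<2$, also $N=N_\mu+N_c(T)+o(N_\mu)$.}

\medskip
{\bf (B)} {\it Let $\gamma<2$ and $N\to\infty$ at fixed $t=T/T_0>0$. Then $N_0/N\to0$ if $t>1$, and also if $t<1$ and $T(gN)^{2/(1+\gamma)}/N\to\infty$.}
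\medskip

The difficulty in (A) is that a long-wavelength twist of the phase costs only an energy of order $T$, far below the accuracy of our free-energy bounds. We therefore use these bounds only to show that a phase difference equals an integral of the current. The distribution of the current then follows from an exact commutator identity.

\medskip
{\it Scaling.} We measure lengths in units of $\mu^{-1/2}$ and the field in units of $\sqrt{\mu/g}$, and set
\[
R=\mu^{1/\gamma+1/2},\qquad \tau=T/\mu,\qquad b=\mu^{3/2}/gT,\qquad \ep=1/b\tau .
\]
Then $R,\tau,b\to\infty$, $R/b\to\kappa$, and $[\Phi(x),\Phi^\dagger(y)]=\ep\delta(x-y)$. Up to a constant, $(H-\mu\mathcal N)/T$ equals
\begin{equation}
\mathcal H=b(\Phi,h\Phi)+bU,\qquad U=\frac12\int:\!(\Phi^\dagger\Phi-\rho)^2\!:dx ,
\end{equation}
where $(\Phi,B\Phi)=\int\Phi^\dagger B\Phi$, $\rho=(1-|x/R|^\gamma)_+$, and $h=-\partial^2+(|x/R|^\gamma-1)_+$. Note that $\ep N_\mu=\int\rho$.

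Below, $c$ and $C$ denote positive constants. The operator $h\ge cR^{-2}$ has real eigenfunctions $v_j$ and eigenvalues $e_j\in[E_j/\mu-1,E_j/\mu]$. At most $CRE^{1/\gamma+1/2}$ of them lie below any $E\ge1$. Write $n(e)=(e^{e/\tau}-1)^{-1}$. From $(h+k^2)^{-1}(x,x)\le1/2k$ and Eq.~(\ref{hyp}),
\begin{equation}
1_{h\le k^2}(x,x)\le k,\qquad (h^{-1}1_{h>k^2})(x,x)\le\frac1k,\qquad \sum_{e_j>2}n(e_j/2)\le\frac{CR}\ep .
\label{spec}
\end{equation}
We choose slowly growing cutoffs,
\[
K=\ln\min(R,\tau),\qquad P=1_{h\le K^2},\qquad Q=1-P,\qquad \Lambda=[-R\sqrt K,R\sqrt K],\qquad q=K^{1/8},
\]
and write $a=Q\Phi$ for the field of the high modes. Any power of $K$ is negligible against any positive power of $R$ or $\tau$.

\medskip
{\it Entropy estimates.} We follow the variational approach of Ref.~\cite{lnr}. Let $\Gamma_0\propto e^{-b(\Phi,h\Phi)}$, and let $S(\cdot|\cdot)$ be the relative entropy. It does not increase under quantum channels, and every state $\Gamma'$ obeys the Gibbs inequality $\av A_{\Gamma'}\le S(\Gamma'|\Gamma_0)+\ln\Tr e^{\ln\Gamma_0+A}$ \cite{op}. The state $\Gamma$ minimizes $S(\cdot|\Gamma_0)+b\av U$. We call the minimum $\mathcal F$ and put $\sigma=S(\Gamma|\Gamma_0)/b$.

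For Hermitian $B=QBQ$ with $\pm B\le h/2$ we have, with $\|\cdot\|_2$ the Hilbert-Schmidt norm,
\begin{equation}
\left|\av{(\Phi,B\Phi)}-\ep\Tr Bn(h)\right|\le\sigma+\frac2b\|h^{-1/2}Bh^{-1/2}\|_2^2 .
\label{quad}
\end{equation}
To see this, let $\psi(\lambda)=-\Tr\ln(1-e^{-(h-\lambda B)/\tau})$, first on finitely many modes. Since $n(e)-\tau/e$ is increasing, the difference quotients of $-n/\tau$ are at most $1/ee'$. Hence $\psi''\le\Tr[B(h-\lambda B)^{-1}]^2\le4\|h^{-1/2}Bh^{-1/2}\|_2^2$ for $|\lambda|\le1$, and the Gibbs inequality gives Eq.~(\ref{quad}). The bound holds for any state of the high modes, with its own $\sigma$.

For $B\ge0$ it implies $\av{(\Phi,B\Phi)}\le\sigma+2\Tr(Bh^{-1})/b$. Taking $2B/K^2$ to be $Q1_\Lambda Q$, or a rank-one projection, we find
\begin{equation}
\int_\Lambda\av{a^\dagger a}\le\frac{C(1+\sigma)}{\sqrt K},\qquad \ep\|Q\varrho Q\|\le\frac{C(1+\sigma)}{K^2}.
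\label{mass}
\end{equation}
The Gibbs inequality also gives directly
\begin{gather}
\av{(\Phi,h1_{h>E}\Phi)}\le2\sigma+\frac2b\sum_{e_j>E}n(e_j/2),\label{energy}\\
\sum_{e_j>K^2}n(e_j+1)-\frac\sigma\ep\le\Tr Q\varrho\le\sum_{e_j>K^2}n(e_j-1)+\frac\sigma\ep .\label{number}
\end{gather}

We measure the low modes in coherent states, as in Refs.~\cite{lnr,cnum}. The outcome is a random function $z=Pz$ with the Husimi distribution, and the high modes are left in a state $\Gamma_z$. For $\Gamma_0$ the components $z_j$ are independent Gaussians of variance $\ep[1+n(e_j)]$. Their inverse variances lie between $be_j(1-K^2/2\tau)$ and $be_j$. The classical Gibbs inequality therefore gives
\begin{equation}
\E(z,hz)\le4\sigma+4\Tr P/b\le4\sigma+K^C .
\label{low}
\end{equation}

Let $\omega_0$ be the complex Gaussian measure with covariance $(bh)^{-1}$. We complete $z$ to a field $\phi$ by adding an independent Gaussian with covariance $Q(bh)^{-1}$, and denote the law of $\phi$ by $\nu$. The logarithm of the ratio of the two Gaussian densities of $z$ is at most $K^2b(z,hz)/2\tau$, so
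\begin{equation}
S(\nu|\omega_0)/b\le\sigma+o(1)(1+\sigma).
\label{bl}
\end{equation}

\medskip
{\it The classical model.} We shall compare $\nu$ with a Ginzburg-Landau measure \cite{ssf} whose quartic term is softened at large amplitude:
\begin{equation}
d\omega=Z^{-1}e^{-bD/2}d\omega_0,\qquad D(\phi)=\int_\Lambda w(\phi)\,dx,\qquad w(\phi)=(|\phi|^2-\rho)^2-(|\phi|^2-q)_+^2 .
\end{equation}
The function $\sqrt w$ is Lipschitz in $\phi$ with constant $2\sqrt q$, and
\begin{equation}
\big||\phi|^2-\rho\big|\le\alpha+w(\phi)/\alpha\qquad(0<\alpha\le1).
\label{l1}
\end{equation}

We first show that $Z\ge e^{-Cb}$. Let $\phi_0$ interpolate $\sqrt\rho$ linearly on a grid of spacing $R/\lceil R\rceil$. Since $\sqrt\rho$ has total variation 2, both $(\phi_0,h\phi_0)$ and $\int(\phi_0^2-\rho)^2$ are bounded. Let $\chi_0=1_{[-2R,2R]}$. As a trial measure take the Gaussian with mean $\phi_0$ and covariance $[b(h+\chi_0)]^{-1}$. Its pointwise variance is $O(1/b)$, so its mean of $D$ is bounded. Its entropy relative to $\omega_0$ is at most
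\[
b(\phi_0,h\phi_0)+\int_0^1\Tr\chi_0(h+\lambda\chi_0)^{-1}d\lambda\le Cb+CR ,
\]
because $h+\lambda\chi_0\ge-\partial^2+c\lambda$. This proves the bound on $Z$. We can thus fix $M$ such that
\begin{equation}
\omega(D>M)\le e^{-b}.
\label{M}
\end{equation}

\medskip
{\it Upper bound on the free energy.} Put $\Theta=[hn(h)/\tau]^{1/2}$. The state $\Gamma_0$ is the mixture of coherent states with amplitudes $\Theta\phi$, where $\phi$ has law $\omega_0$. We reweight this mixture, a device also used in Ref.~\cite{liang}. Consider the seminorms
\[
p_1=\sqrt q\,\|(1-\Theta)\phi\|_{L^2(\Lambda)},\quad p_2=\|(1-\Theta)\phi\|_{L^4(\Lambda)},\quad p_3=\|\Theta\phi\|_{L^4(\Lambda^c)},\quad
p_4=\sup_{\substack{x,y\in\Lambda\\|x-y|\le1}}\frac{|\phi(x)-\phi(y)|}{\sqrt q}.
\]
Borell's inequality \cite{at} states that $\omega_0(p>\E_0p+\delta)\le e^{-b\delta^2/\|p\|^2}$, where $\E_0$ is the $\omega_0$ mean and $\|p\|=\sup\{p(f):(f,hf)\le1\}$. For all four seminorms, $\E_0p$ and $\|p\|$ tend to zero, as we now check.

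For $p_1$ and $p_2$ we use $(1-\Theta)^2h^{-1}\le2(h+K^2)^{-1}$. It bounds the pointwise variance of $(1-\Theta)\phi$ by $1/bK$. It also bounds the squared $L^2$ and $L^\infty$ norms of $(1-\Theta)f$ by $2/K^2$ and $1/K$.

For $p_3$, the potential in $h$ is at least $W=K^{\gamma/2}-1$ on $\Lambda^c$. There $|f|^2\le W^{-1/2}$ and $\int|f|^2\le W^{-1}$. The variance of $\Theta\phi(x)$ is then at most $1/b\sqrt W$. Its integral over $\Lambda^c$ is $O(R)$, by Eq.~(\ref{spec}) for $e_j>2$ and by $\int_{\Lambda^c}v_j^2\le e_j/W$ for the other modes. Thus $\E_0p_3^4\le CR/b\sqrt W$.

For $p_4$ we use $|f(x)-f(y)|^2\le|x-y|$. This gives $\|p_4\|\le q^{-1/2}$, and Dudley's bound \cite{at} gives $\E_0p_4\le C(\ln|\Lambda|/b)^{1/2}$.

Since $Z\ge e^{-Cb}$, the event $\mathcal G=\{D\le M,\ p_1,\dots,p_4\le\delta\}$ has $\omega(\mathcal G)\to1$ for each $\delta\in(0,1/2)$. On $\mathcal G$ we have $|\phi|^2\le q$ in $\Lambda$, since otherwise $|\phi|^2\ge q/4$ on a unit interval and $D>M$. It follows that $\int(|\Theta\phi|^2-\rho)^2\le D+C\delta$ on $\mathcal G$.

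Now mix the coherent states with the weight $\omega(\cdot|\mathcal G)$. The entropy of this state relative to $\Gamma_0$ is at most that of the weight relative to $\omega_0$. Its value of $\av U$ is the mean of $\frac12\int(|\Theta\phi|^2-\rho)^2$. Hence $\mathcal F\le-\ln Z-\ln\omega(\mathcal G)+C\delta b$. As $\delta$ is arbitrary,
\begin{equation}
\mathcal F\le-\ln Z+o(b)\le Cb .
\label{upper}
\end{equation}

\medskip
{\it Lower bound on the free energy.} We drop the nonnegative part of $U$ outside $\Lambda$. With $\Psi=z+a$ and $p=\ep P(x,x)\le\ep K$, reordering the low modes gives
\[
\av{:\!(\Phi^\dagger\Phi-\rho)^2\!:}=\E\av{:\!(\Psi^\dagger\Psi-\rho)^2\!:-\,4p\Psi^\dagger\Psi}_{\Gamma_z}+2p^2+2p\rho .
\]
Let $y=\min(|z|^2,q)$ and $\beta=yz^2/|z|^2$. From $(\Psi^2-\beta)^\dagger(\Psi^2-\beta)\ge0$ we obtain
\begin{align}
:\!(\Psi^\dagger\Psi-\rho)^2\!:&\ge w(z)+2(y-\rho)(\bar za+{\rm h.c.})-2\rho a^\dagger a+(\bar\beta a^2+{\rm h.c.})\nonumber\\
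&\ge(1-1/q)w(z)-(4q^2+2)a^\dagger a+(\bar\beta a^2+{\rm h.c.}),
\end{align}
where the second line uses $(y-\rho)^2|z|^2\le qw(z)$.

For the pair term we split $a=a_1+a_2$ at $h=K_1^2$, with $K_1=\tau^{3/4}$. Equation~(\ref{energy}) gives $\av{(a_2,ha_2)}\le2\sigma+o(1)$. We write $a^2=a_1(a+a_2)+a_2^2$. The Cauchy-Schwarz inequality and Eq.~(\ref{spec}) yield
\begin{align*}
\bar\beta a_1(a+a_2)+{\rm h.c.}&\ge-Cq\,(a^\dagger a+a_2^\dagger a_2+\ep K_1),\\
\int_\Lambda(\bar\beta a_2^2+{\rm h.c.})&\ge-\frac{(a_2,ha_2)}{K_1}-\frac{q^2}{K_1}\int a_2^\dagger a_2-q^2\ep|\Lambda| .
\end{align*}
In the second bound we expanded one factor $a_2$ in modes $\Phi_j$. With $A_j=\int_\Lambda\bar\beta v_ja_2$, we then used $\Phi_jA_j+{\rm h.c.}\ge-(e_j/K_1)\Phi_j^\dagger\Phi_j-(K_1/e_j)A_jA_j^\dagger$.

We now collect terms, using Eqs.~(\ref{mass}) and (\ref{l1}) and $\ep|\Lambda|\le C\sqrt K/\tau$:
\[
\av U\ge\tfrac12[1-o(1)]\,\E D(z)-o(1)(1+\sigma).
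\]
Since $\mathcal F=b\sigma+b\av U\le Cb$, both $\sigma$ and $\E D(z)$ are bounded. Also $\E\|\phi-z\|^2_{L^2(\Lambda)}\le|\Lambda|/bK$, so the Lipschitz property gives $\E D(\phi)=\E D(z)+o(1)$. Equations~(\ref{bl}) and (\ref{upper}) then show that
\begin{equation}
S(\nu|\omega)=S(\nu|\omega_0)+\tfrac b2\E D(\phi)+\ln Z=o(b).
\label{small}
\end{equation}
Any event $\mathcal B$ satisfies $\nu(\mathcal B)\le[S(\nu|\omega)+\ln2]/|\ln\omega(\mathcal B)|$. Therefore $\omega(\mathcal B)\le e^{-cb}$ implies $\nu(\mathcal B)\to0$.

\medskip
{\it The density.} Let $\theta=\arg\phi$. Using Eq.~(\ref{l1}) with $\alpha=R^{-1/2}$ inside $\Lambda$, and Eq.~(\ref{low}) outside, we obtain
\begin{equation}
\E\|z-\sqrt\rho\,e^{i\theta}\|^2=o(R).
\label{modulus}
\end{equation}
The Husimi distribution obeys
\begin{equation}
\ep P\varrho P=\E|z\rangle\langle z|-\ep P ,
\label{husimi}
\end{equation}
so $\Tr P\varrho=N_\mu+o(N_\mu)$. For $\gamma<2$ both sums in Eq.~(\ref{number}) are asymptotic to $N_c(T)$, because levels with $E_j=o(T)$ carry a vanishing fraction of $N_c(T)$. This proves the formula for $N$ in (A).

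For every $\gamma$, Eqs.~(\ref{spec}), (\ref{energy})--(\ref{low}) and $\av U\le C$ give
\begin{equation}
\ep N\le CR,\qquad \av{(\Phi,h\Phi)}\le CR\tau,\qquad \int\av{\Phi^{\dagger2}\Phi^2}\le CR .
\label{apriori}
\end{equation}
We also need a bound valid in an arbitrary state. From $\av{\Phi^\dagger\Phi}=\E\av{\Psi^\dagger\Psi}-p$, Eq.~(\ref{l1}), and $\pm(\bar za+{\rm h.c.})\le\alpha|z|^2+a^\dagger a/\alpha$ with $\alpha=R^{-1/2}$,
\begin{equation}
\int_\Lambda|\av{\Phi^\dagger\Phi}-\rho|\le o(R)\Big[1+\E D(z)+\int_\Lambda\av{a^\dagger a}\Big].
\label{lln}
\end{equation}
The bracket is the expectation of a positive operator, and it is bounded in $\Gamma$.

\medskip
{\it Phase and current.} Fix $-1<s<s'<1$ and let $I=[sR,s'R]$. Choose a smooth $0\le\chi\le1$ with uniformly bounded derivatives, supported in $I\setminus(-1,1)$ and equal to 1 on $I$ except for a set of bounded length. Then $u=\chi/2\rho$ has bounded derivatives, and $\int u'^2\le C$. We define
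\begin{equation}
j=-i(u\partial+\partial u),\qquad \hat J=(\Phi,j\Phi),\qquad J(\phi)=2\int u\,{\rm Im}(\bar\phi\,d\phi)=2\int u|\phi|^2d\theta .
\end{equation}
Let $\Delta\theta$ be the increment of $\theta$ over $I$. We claim that
\begin{equation}
\Delta\theta-J(\phi)\to0\quad\text{in $\nu$-probability}.
\label{phase}
\end{equation}
By Eq.~(\ref{small}), an exponential bound under $\omega$ suffices.

On $[-R,R]$ we have $h=-\partial^2$. By the Markov property and rotation invariance, $\phi$ is there a planar Brownian motion weighted by a functional of $|\phi|$ alone. The skew-product decomposition \cite{ry} then says that, given $|\phi|$, the increments of $\theta$ are independent centered Gaussians with variance $dx/2b|\phi|^2$. Thus $\Delta\theta-J(\phi)$ is conditionally Gaussian, with variance
\[
\frac1{2b}\int_I\frac{(1-\chi|\phi|^2/\rho)^2}{|\phi|^2}\,dx .
\]
This is at most $C(1+M)/b$ if $D\le M$ and there is no dip, meaning no point of $I$ with $|\phi|^2\le\rho/4$. In view of Eq.~(\ref{M}), it remains to prove that $\omega(\text{dip},\,D\le M)\le e^{-cb}$.

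Suppose that a dip lies in $[k,k+1]$, and fix a large $\ell$. If $D\le M$, then $w\le2M/\ell$ on at least half of each of the intervals $[k-2\ell,k-\ell]$ and $[k+1+\ell,k+1+2\ell]$. We average over a point $x_-$ in the first interval and a point $x_+$ in the second. Up to a factor 4, it is then enough to bound the probability of the dip conditioned on values $\phi(x_\pm)$ with $w\le2M/\ell$.

Along any subsequence we may assume that these values and the positions $x_\pm-k$ converge, and that $\rho$ tends to a constant $\rho_0\ge c$ on $[x_-,x_+]$. The conditional law is a weighted Brownian bridge. By the theorems of Schilder and Varadhan \cite{dz}, it gives a closed set $\mathcal B$ probability at most $\exp[-b(\inf_{\mathcal B}\mathcal E-\inf\mathcal E)+o(b)]$, where
\[
\mathcal E=\int_{x_-}^{x_+}\left[|\phi'|^2+\tfrac12(|\phi|^2-\rho_0)^2\right]dx .
\]
Adjusting the modulus on unit intervals at the ends and twisting the phase uniformly shows that $\inf\mathcal E\le C(1+M)/\ell$. A path with a dip has
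\[
\mathcal E\ge\sqrt2\int_{\sqrt{\rho_0}/2}^{3\sqrt{\rho_0}/4}(\rho_0-y^2)\,dy\ge c .
\]
For large $\ell$ the conditional probability is therefore at most $e^{-cb}$, uniformly. Summing over the $O(b)$ values of $k$ proves Eq.~(\ref{phase}).

\medskip
{\it Distribution of the quantum current.} The unitary $e^{i\lambda\hat J}$ moves all particles along the vector field $2\ep u$, and it preserves the form domain of $\mathcal H$. Conjugating $\mathcal H$ with it changes the coefficients of the kinetic, potential, and contact terms on the support of $u$. The new coefficients have second $\lambda$-derivatives of order $\ep^2$. The change in $\av{\mathcal H}$ equals $S(e^{i\lambda\hat J}\Gamma e^{-i\lambda\hat J}|\Gamma)\ge0$, so it has no linear term. By Eq.~(\ref{apriori}) it is at most $C\lambda^2\ep^2bR\tau$. Since $\|\Gamma_1^{1/2}-\Gamma_2^{1/2}\|_2^2\le S(\Gamma_1|\Gamma_2)$, letting $\lambda\to0$ gives
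\begin{equation}
\|[\hat J,\Gamma^{1/2}]\|_2^2\le C\ep R\to0 .
\label{slow}
\end{equation}

Let $F=\sum_if(x_i)$ with $f'=u/b$. The continuity equation reads $\hat J=i[\mathcal H,F]$. In an eigenbasis of $\Gamma$, with weights $p_k$, it gives for bounded $B$ the standard identity for the Duhamel two-point function \cite{dls},
\[
-i\av{[F,B]}=\sum_{k,l}\frac{p_k-p_l}{\ln p_k-\ln p_l}\,\hat J_{kl}B_{lk}.
\]
The fraction differs from $p_k$ by at most $|\sqrt{p_k}-\sqrt{p_l}|(\sqrt{p_k}+\sqrt{p_l})$. Hence
\begin{equation}
\big|\av{\hat JB}+i\av{[F,B]}\big|\le2\|B\|\,\|[\hat J,\Gamma^{1/2}]\|_2 .
\label{ward}
\end{equation}

As in Stein's method \cite{stein}, we turn this into an equation for the characteristic function. Take $B=e^{i\lambda\hat J}\Pi$, where $\Pi$ projects on $\ep\mathcal N\le M'R$. Then $[F,B]=BX$, where
\[
X=e^{-i\lambda\hat J}Fe^{i\lambda\hat J}-F=-\frac\lambda b\int_I[2u^2+O(\ep)]\Phi^\dagger\Phi .
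\]
Define
\[
\Sigma^2=\lim\frac2b\int u^2\rho=\frac\kappa2\int_s^{s'}\frac{dy}{r(y)},\qquad \tilde X=X+\lambda\Sigma^2 .
\]
By Eq.~(\ref{lln}) there is an operator $Y$ with $\pm\tilde X\le Y$ and $\av Y\to0$. Therefore $|\Tr\Gamma^{1/2}B\Gamma^{1/2}\tilde X|\le\av Y\to0$. Since $\Pi\tilde X$ is uniformly bounded, Eq.~(\ref{slow}) shows that this trace differs from $\av{B\tilde X}$ by $o(1)$.

Equation~(\ref{ward}) now becomes $d\av B/d\lambda=-\lambda\Sigma^2\av B+o(1)$, locally uniformly in $\lambda$. We integrate it and let $M'\to\infty$, using $\av{1-\Pi}\le C/M'$. The result is
\begin{equation}
\av{e^{i\lambda\hat J}}\to e^{-\lambda^2\Sigma^2/2}.
\label{clt}
\end{equation}

\medskip
{\it Identification of the two currents.} We show next that $J(\phi)$ has the same limiting law as $\hat J$. On $[-R,R]$ each $v_j$ is a sine or cosine with wave number at least $c/R$, so $\int_{-R}^Rv_j'^2\le Ce_j\int_{-R}^Rv_j^2$. The $\omega_0$ mean of $\int_{-R}^R|z'|^2$ is thus at most $CRK/b$. This quadratic form is bounded by $(z,hz)$. By the Gibbs inequality, its $\nu$ mean is at most $2S(\nu|\omega_0)/b$ plus twice its $\omega_0$ mean. Also $\int u'^2|z|^2\le C[1+D(z)]$. Consequently
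\begin{equation}
\E\|jz\|^2\le CK,\qquad \|h^{-1/2}QjQh^{-1/2}\|_2^2\le CR/K,\qquad \pm QjQ\le Ch/K ,
\label{jb}
\end{equation}
where the last two bounds follow from $\|\partial h^{-1/2}\|\le1$ and Eq.~(\ref{spec}).

Conditioning the Riemann sums of $J(\phi)$ on $\phi_E=1_{h\le E}\phi$ shows that its conditional mean is $(\phi_E,j\phi_E)$. So $J(\phi)$ is the martingale limit of these forms. Given $z$, it has mean $(z,jz)$ and variance at most $2\|jz\|^2/bK^2+CR/Kb^2$. Hence $J(\phi)-(z,jz)\to0$ in probability.

To compare $(z,jz)$ with $\hat J$, regard $\Gamma^{1/2}$ as a vector in the space of Hilbert-Schmidt operators. Right multiplication by $\hat J$ defines an operator $J'$. It has the same distribution as $\hat J$ and commutes with all the original observables. For each low mode we add an auxiliary oscillator $c_k$ in its vacuum, with $[c_k,c_k^\dagger]=\ep$. The commuting normal operators $z_k=\Phi_k+c_k^\dagger$ realize the coherent-state measurement.

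Let $G=\pm1$ be the sign of $J'-(z,jz)$, and again write $\Psi=z+a$. Then
\begin{equation}
\E|J'-(z,jz)|=\av{G(J'-\hat J)}+\av{G[\hat J-(\Psi,j\Psi)]}+\av{G[(jz,a)+(a,jz)+(a,ja)]} .
\end{equation}
The first term tends to zero by Eq.~(\ref{slow}).

In the second term, $\Tr PjP=0$ because $j$ is imaginary and $P$ is real. Only the part of $(\Psi,j\Psi)-\hat J$ containing $\Phi^\dagger c^\dagger$ survives on the auxiliary vacuum. The squared norm of the resulting vector is at most $\ep\|jP\|^2(\ep N+\ep\Tr P)\le C\ep K^2R\to0$.

In the third term we condition on $z$ and $G$. Let $b\sigma'$ be the entropy of the conditional state of the high modes relative to their free state. Since $G$ takes two values, $\E\sigma'\le\sigma+(\ln2)/b$. Shifting $a$ by its conditional mean shows that $\|\av a\|^2\le\sigma'/K^2$. Equation~(\ref{quad}) with $B=\sqrt K\,QjQ$, for which $\Tr Bn(h)=0$, gives $|\av{(a,ja)}|\le C(1+\sigma')/\sqrt K$. By Eq.~(\ref{jb}) the third term is thus $O(K^{-1/2})$.

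It now follows from Eqs.~(\ref{phase}) and (\ref{clt}) that $\E e^{i\Delta\theta}\to e^{-\Sigma^2/2}$ for all $s<s'$. We insert this in Eqs.~(\ref{modulus}) and (\ref{husimi}). By dominated convergence, the rescaled kernel of $P\varrho P/N_\mu$ tends to $\mathcal K_\kappa$ in Hilbert-Schmidt norm. The other blocks of the positive operator $\varrho/N_\mu$ vanish in norm by Eq.~(\ref{mass}). This completes the proof of (A).

\medskip
{\it Loss of condensation.} To prove (B) we return to the original units and treat $g\ge1$ and $g<1$ separately. Let $L_1=(gN)^{1/(1+\gamma)}$. Put $e_*=T$ if $g\ge1$, and $e_*=L_1^\gamma\ll T$ if $g<1$ and $t<1$. Let $\Omega_0=O(NT)$ be the ideal grand potential at $\mu=0$. We first exhibit a state with mean number $N$ and free energy at most $\Omega_0+CNe_*$.

For $g\ge1$ the modulus of the free-fermion ground state \cite{gir} will do, since its energy is $O(NT)$. For $g<1$ and $t<1$, take the ideal gas at chemical potential $-e_*$. Displace it by a smooth coherent field of width $L_1$ that carries the missing particles. The one-body part of the free energy is at most $\Omega_0+CNe_*$. The density is at most $C(N/L_1+T/\sqrt{e_*})\le CN/L_1$, so by Wick's theorem the interaction energy is at most $CgN^2/L_1=CNe_*$.

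Let $\vartheta=e_*/2T$. Multiplying the one-body Hamiltonian by $1-\vartheta$ lowers $\Omega_0$ by at most $C\vartheta NT$. Since $\Gamma$ minimizes the free energy at its mean particle number,
\begin{equation}
\av{H_\vartheta}\le CNe_*,\qquad H_\vartheta=-\vartheta\sum_i\partial_i^2+g\sum_{i<k}\delta(x_i-x_k).
\label{excess}
\end{equation}

Fix $\delta>0$. Consider a sector of $\Gamma$ with $n\ge\delta N$ particles in which some orbital $v$ holds a fraction at least $\delta$. A boost by momentum $k$ produces a state with relative entropy $nk^2/T$. By Pinsker's inequality, $\|\Gamma_1-\Gamma_2\|_1^2\le2S(\Gamma_1|\Gamma_2)$, each orbital $e^{ikx}v$ with $|k|\le k_0=\frac\delta2\sqrt{T/n}$ holds a fraction at least $\delta/2$.

We average over $k$ with a Fej\'er kernel that has half of its weight in $|k|\le k_0$. Its Fourier transform is supported in $[-\ell,\ell]$, with $\ell=C/k_0$. If $\bar\rho$ is the normalized density of the sector, this gives
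\[
\frac\delta4\le\iint_{|x-y|\le\ell}|v(x)v(y)|\sqrt{\bar\rho(x)\bar\rho(y)}\,dx\,dy\le\sup_x\int_{x-\ell}^{x+\ell}\bar\rho .
\]
Some interval of length $2\ell$ therefore holds at least $\delta n/4$ particles on average. Divide it into $\lfloor\delta n/8\rfloor$ cells, of length $d\le C_\delta/\sqrt{nT}$. On average the cells contain at least $\delta n/16$ disjoint pairs.

For two particles in a cell, $\iint|f|^2\le2d\int|f(x,x)|^2+2d^2\iint|\partial_2f|^2$. Each pair thus contributes at least $\frac12\min(g/d,\vartheta/d^2)$ to $H_\vartheta$. In such a sector, then, $\av{H_\vartheta}\ge c_\delta n\min(g\sqrt{NT},\vartheta NT)$. The remaining sectors contribute at most $2\delta N$ to $N_0$. By Eq.~(\ref{excess}),
\begin{equation}
\frac{N_0}N\le2\delta+C_\delta\left(\frac{e_*}{g\sqrt{NT}}+\frac1N\right).
\end{equation}
The first ratio is at most $\sqrt{T/N}$ for $g\ge1$, and equals $(N/TL_1^2)^{1/2}$ in the other case. It tends to zero under the assumptions of (B), and $\delta$ is arbitrary.

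Finally, let $g<1$ and $t>1$. The ideal gas with mean number $N$ has chemical potential below $-cT$ and density $O(\sqrt T)$. Using it as a trial state shows that the entropy of $\Gamma$ relative to it is $O(N/\sqrt T)$. The Gibbs inequality with a rank-one perturbation gives $N_0\le C(1+N/\sqrt T)=o(N)$. This proves (B).

\section{Results and discussion}

We now combine (A) and (B). Let $f_\gamma(\kappa)$ be the largest eigenvalue of the kernel (\ref{kernel}). We have $f_\gamma(0)=1$. The function is positive and strictly decreasing, since the kernel is positive and decreases with $\kappa$. It tends to zero as $\kappa\to\infty$, since $\|\mathcal K_\kappa\|_2$ does.

Our main result is the following. {\it Let $0<\gamma<2$, fix $t=T/T_0>0$, and let $N\to\infty$ with any interaction strengths such that $gN\to\infty$. For $t>1$ the condensate fraction tends to zero. For $t<1$,}
\begin{equation}
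\frac{N_0}N=\left(1-t^{1/\gamma+1/2}\right)f_\gamma(\kappa_N)+o(1),\qquad
\kappa_N=gT\left[\frac{1+\gamma}{2\gamma}\,gN\left(1-t^{1/\gamma+1/2}\right)\right]^{\frac{1-\gamma}{1+\gamma}} .
\label{main}
\end{equation}

It suffices to check this along subsequences on which $\kappa_N$ has a limit. If the limit is infinite, or if $t>1$, statement (B) applies. Otherwise, for $\alpha>0$, choose the chemical potential so that $N_\mu=\alpha N$. Then $L\to\infty$ and $L^2\le CN/T$, so $\mu\le CT^{1/2-\gamma/4}$ and the conditions (\ref{hyp}) hold. By (A), the mean particle number at this chemical potential is $N[\alpha+t^{1/\gamma+1/2}+o(1)]$. The mean number increases with $\mu$, so the actual chemical potential has $N_\mu/N\to1-t^{1/\gamma+1/2}$. A second use of (A) gives Eq.~(\ref{main}).

At fixed $t<1$ we have $\kappa_N\propto(g/g_*)^{2/(1+\gamma)}$, where
\begin{equation}
g_*=N^{-(\gamma^2+\gamma+2)/(2\gamma+4)} .
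\end{equation}
For $1/N\ll g\ll g_*$ the entire TF cloud occupies one orbital. This justifies the two-fluid identification $N_0=N_\mu$ in a range where $gN$ may grow as a power of $N$. For $g\sim g_*$ the kernel has infinitely many positive eigenvalues, because $e^{-|y|}$ has a positive Fourier transform. Infinitely many orbitals are then macroscopically occupied, and $N_\mu$ is the sum of their occupations. For $g\gg g_*$ no orbital is macroscopically occupied. In particular, the transition found in Ref.~\cite{btg} does not persist as $N\to\infty$ at a fixed value of the parameter $\eta=g/V_0a$ used there, however small.

For the linear trap, $\gamma=1$, the eigenvalue problem can be solved in closed form. Here $g_*=N^{-2/3}$ and $\kappa=gT$, or $\kappa=\eta\,k_BT/(\hbar^2/2ma^2)$ in physical units. Put $y=\int_0^sds'/r(s')$, so that $r=e^{-|y|}$, and write an eigenfunction with eigenvalue $\lambda$ as $\sqrt r\,v(y)$. Applying $-\partial_y^2+\kappa^2/16$ to the integral equation gives
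\begin{equation}
-v''+\frac{\kappa^2}{16}\,v=\frac\kappa{2\lambda}\,e^{-2|y|}\,v .
\end{equation}
On each half-line the bounded solution is the Bessel function $J_{\kappa/4}(\sqrt{\kappa/2\lambda}\,e^{-|y|})$. Even solutions require its derivative to vanish at $y=0$, and odd solutions require the function itself to vanish there. The eigenvalues are therefore $\kappa/2\xi^2$, where $\xi$ runs over the positive zeros of $J'_{\kappa/4}$ and $J_{\kappa/4}$. The smallest of these is the first zero $j'_{\kappa/4,1}$ of the derivative, so
\begin{equation}
\frac{N_0}N\to\left[1-\left(\frac T{T_0}\right)^{3/2}\right]\frac{\kappa}{2\,(j'_{\kappa/4,1})^2}.
\end{equation}
The last factor is $1-3\kappa/16+O(\kappa^2)$ for small $\kappa$, and is asymptotic to $8/\kappa$ for large $\kappa$. At $\kappa=4$ the tabulated zero $j'_{1,1}\approx1.841$ shows that only $59\%$ of the TF cloud is condensed.

Statement (A) also covers $\gamma\ge2$. For a harmonic trap of frequency $\omega_{\rm ho}$, the phase variance that we derived is
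\begin{equation}
\Sigma^2=\frac{4\mu k_BT}{3N_\mu(\hbar\omega_{\rm ho})^2}\left|\ln\frac{(1+s)(1-s')}{(1-s)(1+s')}\right| .
\end{equation}
This is Eq.~(9) of Ref.~\cite{psw}. The density matrix proposed there is thus asymptotically exact under the conditions (\ref{hyp}).

\section{Concluding remarks}

We have obtained the large-$N$ condensate fraction of the 1D Bose gas with contact repulsion in power-law traps directly from its Gibbs state. The transition at $T_0$ survives precisely when $g=O(g_*)$, and Eq.~(\ref{main}) gives the condensate fraction across the whole crossover. The results concern the grand-canonical ensemble with $gN\to\infty$ and $T/T_0\ne1$. They come without a rate of convergence, so they do not bound the error of the two-fluid model at a given finite $N$.

Beyond $g_*$ we have shown only that no orbital is macroscopically occupied. One expects exponential decay of correlations there, on a length much shorter than the cloud. A local version of the entropy estimate (\ref{small}) might prove this, and might extend the current argument to the uniform gas.

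\end{document}
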